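\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\HF}{\widehat{HF}}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Spinc}{\operatorname{Spin}^c}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Contact structures on cyclic covers and squeezed knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using the contact invariants of cyclic branched covers, we show that the knots $10_{130}$ and $10_{141}$ are not squeezed. This settles the prize problem of Feller, Lewark and Lobb and completes the list of squeezed prime knots with at most ten crossings. We prove that sharpness of the slice-Bennequin inequality forces the contact invariant to be non-zero in every cover of degree $2^j$, and we give a criterion for this invariant to vanish.
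\end{abstract}

\maketitle

\section{Introduction}

In this paper we use contact structures on cyclic branched covers to answer a question about smooth knot cobordisms. Following Feller, Lewark and Lobb \cite{FLL}, call a knot \emph{squeezed} if it is a cross-section of a connected cobordism of minimal genus between a positive and a negative torus knot. Alternating knots and quasipositive knots are squeezed, and the squeezed knots form a subgroup of the concordance group on which all slice-torus invariants agree. Of the $249$ prime knots with at most ten crossings, $243$ are shown in \cite{FLL} to be squeezed and four are shown not to be. A prize is offered there for each of the two remaining knots.

\begin{theorem}\label{main}
The knots $10_{130}$ and $10_{141}$ are not squeezed.
\end{theorem}

Our starting point is the paper \cite{Pl2} of Plamenevskaya. She shows that the equality $sl=s-1$, where $s$ is Rasmussen's invariant, forces the contact invariant of the branched double cover of a quasi-alternating transverse knot to be non-zero. Her main examples are the mirrors of $10_{125}$, $10_{130}$ and $10_{141}$. She also rules out Stein fillings of some of these covers by comparing a contact structure with its conjugate, as in \cite{LM}. We carry both ideas to covers of higher degree, where they can be played against each other.

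Floer homology is taken with $\ZZ/2$ coefficients. For a transverse link or closed braid $L$ in the standard contact $S^3$, let $\Sigma_n(L)$ be the $n$-fold cyclic branched cover and $\xi_n(L)$ the induced contact structure. Write $c_n(L)\in\HF(-\Sigma_n(L))$ for its contact invariant \cite{OS2}. Write $\bar c_n(L)$ for the invariant of the conjugate structure, which has the opposite coorientation.

\begin{theorem}\label{nonzero}
If $K$ is a transverse knot with $sl(K)=2g_4(K)-1$, then $c_n(K)\neq0$ whenever $n$ is a power of $2$. Here $g_4$ is the smooth slice genus.
\end{theorem}

\begin{cor}\label{squeezed}
If $K$ is a transverse representative of a squeezed knot and $sl(K)=s(K)-1$, then $c_n(K)\ne0$ whenever $n$ is a power of $2$.
\end{cor}

We combine this with the following vanishing criterion.

\begin{theorem}\label{zero}
Let $\beta$ be a braid, and let $k,n$ be positive integers with $\frac1k+\frac1n\le\frac12$. If $c_n(\beta\sigma_1^k)=\bar c_n(\beta\sigma_1^k)$, then $c_n(\beta)=0$. The hypothesis holds whenever $\beta\sigma_1^k$ is quasipositive and $\Sigma_n(\beta\sigma_1^k)$ is an $L$-space.
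\end{theorem}

For $10_{141}$ these results apply directly, with $k=n=4$. For $10_{130}$ we take $k=3$ and $n=8$. In that case the $L$-space condition is replaced by a conjugation symmetry of the cyclic covers of the knot $5_2$ (Proposition \ref{flip}).

The obstructions in \cite{FLL} come from Khovanov and Khovanov--Rozansky homologies and their refinements, and they leave these two knots undecided. The closest earlier work on the gauge theory side is that of Iida and Taniguchi \cite{IT}. They construct equivariant contact invariants of branched covers, and obtain from the double cover a slice-torus invariant $q_M$, which is used in \cite{IS} to obstruct squeezedness of a pretzel knot. For quasi-alternating knots $q_M$ is determined by the signature \cite{IT}, and it vanishes on both of our knots. Our proof of Theorem \ref{nonzero} works with closed manifolds instead. It is in the spirit of Ruan and Wang's work on double covers \cite{RW}, and it relies on Baraglia's localization formula \cite{Bar} and on the neck-stretching argument of \cite{KM1}.

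Theorem \ref{main} also bears on the question of whether $sl=2g_4-1$ implies quasipositivity; see \cite{BZ} for the case of slice knots. The mirrors of $10_{130}$ and $10_{141}$ are not quasipositive \cite{Baa, Pl2}, so neither are their connected sums with other knots \cite{Or}. Had either knot been squeezed, its sum with a positive torus knot would have been a counterexample.

\section{Non-vanishing of the contact invariant}

We first collect the properties of the contact invariant used below.

\smallskip
\noindent(A) Suppose that $(Y',\xi')$ is obtained from $(Y,\xi)$ by Legendrian surgery, with trace $W$. Then $F_W:\HF(-Y')\to\HF(-Y)$ takes $c(\xi')$ to $c(\xi)$ \cite{OS2}. The surgery link is also Legendrian for $\bar\xi$, so the same map takes $c(\bar\xi')$ to $c(\bar\xi)$. For connected sums, $c(\xi_1\#\xi_2)=c(\xi_1)\otimes c(\xi_2)$.

\smallskip
\noindent(B) Let $J$ be a Stein structure on a manifold $X$ with boundary $Y$. There is a linear functional $f$ on $\HF(-Y)$, depending only on $X$ and the $\Spinc$ structure $\s_J$, with the following property. If $\xi'$ is induced by a Stein structure $J'$ on $X$, then $f(c(\xi'))$ is $1$ when $\s_{J'}=\s_J$ and $0$ otherwise \cite{Pl1}.

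\smallskip
\noindent(C) The structure $\xi_n(L)$ is supported by the lift of the open book around which $L$ is braided, and $c_1(\xi_n(L))=0$. Inserting a conjugate of $\sigma_1$ into the braid changes the cover by Legendrian surgery on $n-1$ curves lying over the new band. The trace is the cover of the band cobordism, and its Stein structure has $c_1=0$. In particular, covers of quasipositive braids are Stein fillable. For all this see \cite{HKP}. The cover of a transverse connected sum is the contact connected sum of the covers, since the lifted open book is a Murasugi sum.

\smallskip
Theorem \ref{nonzero} will be deduced from a statement about closed manifolds. Let $H$ be the class of a line in $\CP$.

\begin{prop}\label{closed}
Let $n\geq2$ be a power of $2$, and let $d$ be a sufficiently large multiple of $n$. Let $\Sigma\subset\CP$ be a smooth connected surface of degree $d$ and genus $(d-1)(d-2)/2$ which meets some line $\ell$ transversely in exactly $d$ points. Let $\pi:Z\to\CP$ be the $n$-fold cyclic cover branched along $\Sigma$. Then $Z$ has a unique $\Spinc$ structure $\s$ with $c_1(\s)=(3-d+d/n)\,\pi^*H$, and $SW(Z,\s)$ is odd.
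\end{prop}

\begin{proof}
The group $H_1(\CP\setminus\Sigma)$ is generated by a meridian, so the pro-$2$ completion of $\pi_1(\CP\setminus\Sigma)$ is cyclic. It follows that $H_1(Z;\ZZ/2)=0$. Thus $b_1(Z)=0$, and $\Spinc$ structures on $Z$ are determined by $c_1$. Since $\Sigma$ satisfies the adjunction equality, it is holomorphic for an almost complex structure on $\CP$ with $c_1=3H$ \cite{Bo}. Using the local model $w\mapsto w^n$ along $\Sigma$, lift this to an almost complex structure on $Z$ invariant under the deck group $G=\langle\tau\rangle$. Its canonical $\Spinc$ structure is $\s$.

Blow up $\CP$ at a point of $\ell\setminus\Sigma$. Let $Z_1=Z\#n\overline{\mathbb{CP}}{}^2$ be the resulting cover and $\s_1$ its canonical $\Spinc$ structure. By the blow-up formula it suffices to show that $SW(Z_1,\s_1)$ is odd. The preimage $C$ of the proper transform of $\ell$ has a neighborhood $C\times D^2$ on which $G$ acts through the first factor. There are $d$ fixed points on $C$, and the genus $h$ of $C$ satisfies
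\begin{equation}\label{genus}
2h-2=d(n-1)-2n=-c_1(\s_1)\cdot C>0 .
\end{equation}

Consider the index $D$ of the Dirac operator and the space $H^+(Z_1)$ as representations of $G$. By the equivariant index theorems and the Lefschetz formula, their characters depend only on $n$, $d$ and the genus of $\Sigma$. They are therefore the same as when $\Sigma$ is a complex curve, and so
\begin{equation}\label{reps}
D=\CC\oplus\Omega,\qquad H^+(Z_1)=\RR\oplus\Omega,\qquad \Omega^G=0 .
\end{equation}
Here $\Omega$ is the space $H^{0,2}$ of the algebraic cover, which is non-zero for large $d$.

The almost complex structure gives a lift $\rho_0$ of the $G$-action to the spinor bundles. Let $\zeta=e^{2\pi\sqrt{-1}/n}$, and let $\rho_i$ be $\rho_0$ twisted by the character $\tau\mapsto\zeta^i$. The $G$-fixed points of the Seiberg--Witten moduli space are represented by the solutions that are $\rho_i$-invariant for some $i\in\ZZ/n$. Since $\dim H^+(Z_1)^G=1$, invariant metrics and perturbations fall into two chambers. By \eqref{reps}, the space of $\rho_0$-invariant solutions has expected dimension zero. Its signed counts $m_\pm$ in the two chambers satisfy the usual wall-crossing formula $m_+-m_-=\pm1$. Lemma \ref{neck} below gives $m_-=0$, so $m_+=\pm1$.

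Now apply the localization formula in $K$-theory \cite{Bar}, in the chamber $+$. It says that $SW(Z_1,\s_1)$ is, up to sign, the dimension of a virtual representation $V$ of $G$, and that the character $\chi_V(\tau)$ is a sum of contributions from the $\rho_i$-invariant solutions. By Lemma \ref{neck}, only $i=0$ contributes. This contribution is $m_+$ times the ratio of the $K$-theoretic Euler classes of $H^+/(H^+)^G$ and $D/D^G$, evaluated at $\tau$. By \eqref{reps} the ratio is a power of $\zeta$, up to sign. Hence $\chi_V(\tau)$ is a unit in $\ZZ[\zeta]$. Finally, $\chi_V(\tau)\equiv\dim V$ modulo $1-\zeta$, and $\ZZ[\zeta]/(1-\zeta)=\ZZ/2$. So $\dim V$ is odd.
\end{proof}

\begin{lemma}\label{neck}
For a suitable labeling of the chambers, there is a metric and a perturbation in the chamber $+$ with no $\rho_i$-invariant solutions for $i\ne0$. There is also a metric and a perturbation in the chamber $-$ with no $\rho_0$-invariant solutions.
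\end{lemma}

\begin{proof}
Take invariant metrics containing a product neck $[-T,T]\times S^1\times C$. Let $\nu$ be an invariant closed $2$-form that equals the area form of $C$ on the neck. Perturb the equations by $t\nu$, normalized so that reducibles occur exactly when the self-dual part of $\kappa_t=c_1(\s_1)+t[\nu]$ vanishes. We have $\kappa_0\cdot C<0$ by \eqref{genus}. Fix $t_1$ with $\kappa_{t_1}\cdot C>0$.

Let $\omega_T$ be the invariant self-dual harmonic form of norm one, lying in the half of the positive cone whose closure contains $[C]$. Then $\omega_T\cdot C=O(T^{-1/2})$. The space $H^2(Z_1;\RR)^G$ has signature $(1,1)$ and $C^2=0$, so the direction of $[\omega_T]$ tends to that of $[C]$. For large $T$, the sign of $\kappa_t\cdot\omega_T$ is therefore that of $\kappa_t\cdot C$, for $t=0$ and $t=t_1$. So $t=0$ and $t=t_1$ lie in different chambers, which we label $+$ and $-$ respectively.

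Suppose that $\rho_i$-invariant solutions exist for arbitrarily large $T$. The argument of \cite[Proposition 8]{KM1} gives a solution on $S^1\times C$. That argument is unaffected by a closed perturbation, and the gauge transformations in it can be taken $G$-invariant, so the limit is $\rho_i$-invariant.

Solutions on $S^1\times C$ are vortices on $C$ \cite{MST}. More precisely, the spinor bundle is $E\oplus(E\otimes K_C^{-1})$, and the spinor is a pair $(\alpha,\beta)$ with $\alpha\in H^0(E)$ and $\bar\beta\in H^0(K_C\otimes E^{-1})$. One has $\alpha\ne0$ if $\kappa_t\cdot C<0$, and $\beta\neq0$ if $\kappa_t\cdot C>0$. In our case $\deg E=0$ by \eqref{genus}. At a fixed point of $G$, the tangent planes to $C$ and to the branch locus are complex lines. So $E$ is there the summand $\Lambda^{0,0}$, on which $\rho_0$ acts trivially.

If $t=0$ and $i\neq0$, invariance forces $\alpha$ to vanish at the fixed points. This is impossible for a non-zero holomorphic section of a bundle of degree zero. If $t=t_1$ and $i=0$, then near each fixed point $\bar\beta$ is an invariant holomorphic form $f(w)\,dw$, so it vanishes to order at least $n-1$. Then $2h-2\ge d(n-1)$, contradicting \eqref{genus}.
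\end{proof}

\begin{proof}[Proof of Theorem \ref{nonzero}]
Let $F\subset B^4$ be a connected surface bounded by $K$ with $-\chi(F)=sl(K)$. Represent $K$ by a braid, take a large multiple $d$ of $n$, and stabilize the braid positively until it has $d-1$ strands. By inserting positive generators we can first cancel all negative letters and then reach $(\sigma_1\cdots\sigma_{d-2})^d$. The closure of this braid is the torus knot $P=T_{d-1,d}$, of genus $g=(d-1)(d-2)/2$, with $sl(P)=2g-1$. Each insertion adds one band and raises $sl$ by one. So $F$ together with the bands is a surface $F'$ of genus $g$ bounded by $P$.

The curve $y^{d-1}z=x^d+z^d$ in $\CP$ is smooth. Its part outside a large ball in $\CC^2$ is a disk $\Delta$ bounded by $P$. Proposition \ref{closed} applies to $\Sigma=F'\cup\Delta$, with $\ell$ a generic line missing the ball. The cover $Z$ contains $X\cup W$, where $X$ is the cover of $B^4$ branched along $F$, and $W$ is the cover of the band cobordism. Thus $W$ goes from $Y=\Sigma_n(K)$ to $Y'=\Sigma_n(P)$. Both ends are $\ZZ/2$-homology spheres.

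The lift of $\Sigma$ has square $d^2/n$. Blow up that many points on the lift of $\Delta$. This gives $(Z',\s')$ with $SW(Z',\s')$ odd, and a proper transform $\Sigma'$ with $(\Sigma')^2=0$ and $c_1(\s')\cdot\Sigma'=2-2g$. A neighborhood of the disk part of $\Sigma'$ is a $2$-handle attached along the lift $\tilde P\subset Y'$ of $P$. Let $U$ be the corresponding cobordism from $Y'$ to a manifold $M$.

The knot $\tilde P$ is fibered of genus $g$. Let $R$ be its fiber capped off by the core of the handle. The class $[R]-[\Sigma']$ is supported in $X\cup W$, where $c_1(\s')$ and the Poincar\'e dual of $\Sigma'$ both vanish. Hence $R^2=0$ and $c_1(\s')\cdot R=2-2g$. In particular the handle is $0$-framed, and $M$ fibers over the circle with fiber $R$.

We claim that $U$ is a Legendrian surgery cobordism. The knot $P$ is the transverse push-off of a Legendrian knot with $tb=2g-1>n$. So a standard neighborhood of $P$ contains a torus foliated by Legendrian longitudes that link $P$ exactly $n$ times. Such a longitude lifts to a Legendrian approximation of $\tilde P$ with $tb=1$. Since $sl(\tilde P)=2g-1$, its rotation number is $\pm(2g-2)$. Legendrian surgery on it is the $0$-surgery, which proves the claim.

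By (C), $W\cup U$ is now a Stein cobordism from $(Y,\xi_n(K))$ to a Stein fillable contact manifold $(M,\xi_M)$. Its first Chern class vanishes on $W$ and equals $\pm(2g-2)$ on $R$. These conditions determine the $\Spinc$ structure, because $H_1(W\cup U)$ is a quotient of the odd order group $H_1(Y)$. Conjugating $\s'$ if necessary, we may assume that $\s'$ restricts to the canonical $\Spinc$ structure of $W\cup U$.

We now pass to monopole Floer homology, where the contact invariant is non-zero for Stein fillable structures and is natural under symplectic cobordisms \cite{Ec}. The Floer group of $-M$ in the $\Spinc$ structure $\s'|_M$ has rank at most one, since $M$ is fibered and $c_1(\s')$ is extremal on the fiber \cite[Lemma 2.2]{KM3}. It is therefore generated by the contact invariant of $\xi_M$.

Suppose that the monopole contact invariant of $\xi_n(K)$ is zero. Then the map induced by $(W\cup U,\s')$ is zero. Cut $Z'$ along $M$ and $Y$. As $\s'|_M$ is not torsion and $b^+(X\cup W)\geq2$ for large $d$, the gluing theorems of \cite{KM2} compute the invariant of $Z'$ by a composition that factors through this map. The gluing formula sums over $\Spinc$ structures that differ from $\s'$ by multiples of $R$. Only $\s'$ itself has expected dimension zero, because $c_1(\s')\cdot R\ne0$. So $SW(Z',\s')$ is even, a contradiction.

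The monopole contact invariant of $\xi_n(K)$ is thus non-zero. By \cite{Ta, CGH} it corresponds to the image of $c_n(K)$ in $HF^+(-Y)$, so $c_n(K)\neq0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{squeezed}]
Let $K$ be squeezed between $T^+$ and $T^-$, and let $J$ be the mirror of $T^-$. The cobordism has genus at most $g_4(T^+)+g_4(J)$. By \cite{Ra}, its two halves have genera at least $g_4(T^+)-s(K)/2$ and $g_4(J)+s(K)/2$, so these bounds are equalities. Hence $g_4(K\#J)\le g_4(J)+s(K)/2$.

Take the transverse representative of $J$ with $sl=2g_4(J)-1$. Then $sl(K\#J)=s(K)+2g_4(J)-1$, so the slice-Bennequin inequality is sharp for $K\#J$. Theorem \ref{nonzero} gives $c_n(K)\otimes c_n(J)=c_n(K\#J)\neq0$.
\end{proof}

\section{Vanishing of the contact invariant}

Let $T_{2,k}$ denote the closure of the $2$-braid $\sigma_1^k$.

\begin{lemma}\label{sing}
If $\frac1k+\frac1n\le\frac12$, then $c_n(T_{2,k})$ and $\bar c_n(T_{2,k})$ are linearly independent.
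\end{lemma}

\begin{proof}
The manifold $\Sigma_n(T_{2,k})$ is the link of the singularity $x^2+y^k+z^n=0$. Both $\xi_n(T_{2,k})$ and the canonical contact structure of the link are supported by the open book defined by $z$ \cite{CNP}, so they agree. The minimal resolution can be deformed to a Stein filling $(X,J)$ of this structure \cite{BdO}. The inequality says that the singularity is not a rational double point, so $c_1(J)$ is non-zero on some exceptional curve. Thus $J$ and $-J$ have different $\Spinc$ structures, and (B) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zero}]
Add a strand, numbered $0$, on the left of $\beta$, and let $\sigma_0$ be the new generator. The closure of $\beta\sigma_0^k$ is the transverse connected sum of $\beta$ with $T_{2,k}$. Put $\rho=\sigma_1^{-1}\sigma_0\sigma_1$. The braid relation gives $\rho\sigma_0=\sigma_1\rho$, so
\begin{equation}\label{band}
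\beta\,\rho\,\sigma_0^k=\beta\sigma_1^k\,\rho .
\end{equation}
The left side is obtained from $\beta\sigma_0^k$ by inserting one positive band. The right side is a positive stabilization of $\beta\sigma_1^k$. By (C), we get a Legendrian surgery cobordism $W$ from $\Sigma_n(\beta)\#\Sigma_n(T_{2,k})$ to $\Sigma_n(\beta\sigma_1^k)$. By (A),
\begin{equation}\label{tensor}
\begin{split}
F_W\big(c_n(\beta\sigma_1^k)\big)&=c_n(\beta)\otimes c_n(T_{2,k}),\\
F_W\big(\bar c_n(\beta\sigma_1^k)\big)&=\bar c_n(\beta)\otimes\bar c_n(T_{2,k}).
\end{split}
\end{equation}
If the left sides are equal, Lemma \ref{sing} forces $c_n(\beta)=0$.

For the last assertion, note that $\xi_n(\beta\sigma_1^k)$ and its conjugate are Stein fillable. They induce the same $\Spinc$ structure, because $c_1=0$. In an $L$-space, both invariants are then the unique non-zero element in that $\Spinc$ structure.
\end{proof}

To treat $10_{130}$, we need to compare contact invariants with their conjugates without an $L$-space assumption. Let $S$ be a genus one surface with one boundary component, and let $a,b\subset S$ be oriented simple closed curves meeting once. Let $N=\#^2S^1\times S^2$ carry the open book $(S,\mathrm{id})$, with binding $B$, and the compatible contact structure. Put Legendrian copies
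$$a_1,\ b_1,\ a_2,\ b_2,\ \dots,\ a_n,\ b_n$$
of $a$ and $b$ on successive pages, with contact framing equal to the page framing.

For $\eps\in\{\pm1\}^n$, stabilize each $b_i$ once with sign $\eps_i$, and then do Legendrian surgery on all $2n$ curves. Call the result $(Y_n,\xi_\eps)$. The manifold $Y_n$ does not depend on $\eps$: relative to the pages, the framings are $-1$ on each $a_i$ and $-2$ on each $b_i$. We write $\xi_+$ and $\xi_-$ for the structures given by the two constant vectors $\eps$.

\begin{prop}\label{flip}
For every $n\geq 1$, we have $c(\xi_+)=c(\bar\xi_-)$ in $\HF(-Y_n)$.
\end{prop}

\begin{proof}
Add one more Legendrian copy $b_0$ of $b$, not stabilized, on a page after $b_n$. Legendrian surgery on it gives $(Y^\circ,\xi^\circ_\eps)$. By (A), it suffices to prove that $c(\xi^\circ_+)=c(\bar\xi^\circ_-)$.

Let $X$ be $S\times D^2$ with all $2n+1$ handles attached. It is simply connected, and the classes $[a_i]-[a_1]$ and $[b_i]-[b_0]$ generate $H_2(X)$. Each $\xi^\circ_\eps$ is filled by a Stein structure on $X$. The first Chern class of its $\Spinc$ structure $\s_\eps$ is $0$ on $[a_i]-[a_1]$ and $\eps_i$ on $[b_i]-[b_0]$. So the $\s_\eps$ are distinct, and $\bar\s_\eps=\s_{-\eps}$. Let $f_\eps$ be the functionals given by (B). Then
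\begin{equation}\label{dual}
f_\eps\big(c(\xi^\circ_{\eps'})\big)=f_\eps\big(c(\bar\xi^\circ_{-\eps'})\big)=\delta_{\eps\eps'} .
\end{equation}

\smallskip
\emph{Step 1: two subspaces of $\HF(-Y^\circ)$.} The knot $B\subset Y^\circ$ bounds a page that misses the surgery link. With either orientation, $B$ filters the Floer complex of $-Y^\circ$, and the knot Floer homology vanishes below Alexander grading $-1$. Let $\mathcal F$ and $\mathcal F'$ be the images in $\HF(-Y^\circ)$ of the homology of the filtration level $-1$, for the two orientations.

Both subspaces have dimension at most that of $\HFK(-Y^\circ,B,-1)$, which is at most $2^n$. To see the last bound, apply the surgery exact triangle \cite{OS1} to each of $b_1,\dots,b_n$, with framings $\infty$, $-1$, $-2$. The maps preserve the Alexander grading, since these curves miss the Seifert surface. Once every framing $-2$ is replaced by $\infty$ or $-1$, the knot $B$ is fibered of genus one, and the group has rank one \cite{OS2}.

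We now use Hedden's Bennequin-type inequality \cite{He}; see \cite{LW} for the version that keeps track of orientations. For a genus one knot it gives the following, after naming the two subspaces suitably. If $B$ has a positively transverse representative with $sl=1$ in a contact structure $\xi$, then $c(\xi)\in\mathcal F$. If $-B$ has one, then $c(\xi)\in\mathcal F'$.

The binding $B$ is such a representative in each $\xi^\circ_\eps$, and $-B$ is one in each $\bar\xi^\circ_\eps$. By \eqref{dual} and the dimension bound, the $2^n$ classes $c(\xi_\eps^\circ)$ form a basis of $\mathcal F$. In the same way, the classes $c(\bar\xi^\circ_\eps)$ form a basis of $\mathcal F'$.

\smallskip
\emph{Step 2: a Stein structure on $X$ for which $B$ is Legendrian with $tb=1$.} View $S$ as the torus $\RR^2/\ZZ^2$ minus a small disk. The disk cotangent bundle $D^*S\cong S\times D^2$, with corners rounded, is a Stein domain with boundary $N$. It is the subcritical part of the standard handle decomposition of $D^*T^2$ (compare \cite{Go}). In this model $B$ is the boundary of the zero section. It is Legendrian with $tb=-\chi(S)=1$, and hence has rotation number $0$. Away from a neighborhood of $B$, the contact form is
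$$\sin\theta\,dx+\cos\theta\,dy ,$$
and the pages are the level sets of $\theta$, in increasing order. Legendrian curves with $|\theta|<\pi/2$ are described by fronts in the $(x,y)$-torus, with slope $-\tan\theta$.

Choose $0<y_1<h_1<y_2<\dots<y_n<h_n<1$, and draw the following curves, all missing the removed disk.
\begin{itemize}
\item The curve $a_i$ is the horizontal circle $y=y_i$, with $\theta=0$.
\item For $j\geq1$, the front of $b_j$ goes once around the torus in the $y$-direction, always moving upward. It has negative slope for $0<y<h_j$, positive slope for $h_j<y<1$, and cusps at $y=0$ and $y=h_j$.
\item The curve $b_0$ is a vertical circle, with $\theta=\pi/2$.
\end{itemize}
We draw $b_0,\dots,b_n$ in disjoint vertical strips.

For $j\ge1$, the curve $b_j$ has $\theta>0$ at its crossing with $a_i$ exactly when $i\le j$. The curve $b_0$ has $\theta>0$ at all of its crossings. So this link is smoothly isotopic, in the complement of $B$, to the link $a_1,b_1,\dots,a_n,b_n,b_0$ on successive pages.

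The contact framing is the page framing on each $a_i$ and on $b_0$. On $b_1,\dots,b_n$ it is one less, because of the two cusps. Measure rotation numbers using the section $\partial_\theta$ of the contact planes. They vanish on each $a_i$ and on $b_0$. On $b_1,\dots,b_n$ they are all equal to the same number $\pm1$, since every cusp is traversed upward.

Legendrian surgery on this link therefore gives a Stein structure on $X$ with $\Spinc$ structure $\s_\eps$ for a constant vector $\eps$. Conjugating if necessary, we may assume that $\eps=(1,\dots,1)$. Let $\lambda$ be the induced contact structure on $Y^\circ$. The page $\theta=\pi$ misses the link, so $B$ still has $tb=1$ and rotation number $0$ in $\lambda$.

\smallskip
\emph{Step 3.} Both transverse push-offs of $B$ in $\lambda$ have $sl=1$, so $c(\lambda)\in\mathcal F\cap\mathcal F'$. By (B), $f_\eps(c(\lambda))$ is $1$ for $\eps=(1,\dots,1)$ and $0$ otherwise. Expanding $c(\lambda)$ in the two bases from Step 1 and using \eqref{dual}, we obtain $c(\xi^\circ_+)=c(\lambda)=c(\bar\xi^\circ_-)$.
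\end{proof}

\section{Examples}

Squeezedness is unchanged by mirroring and by reversing orientation. Both $10_{130}$ and $10_{141}$ are quasi-alternating with $s=0$ \cite[Section 3]{Pl2}. By Corollary \ref{squeezed}, to prove Theorem \ref{main} it suffices to find, for each knot or its mirror, a transverse representative with $sl=-1$ and with $c_n=0$ for some power $n$ of $2$. We do this in the next two examples.

\begin{example}\label{e141}
Consider the braids
$$K_r=\sigma_2\sigma_1^3\sigma_2^2\sigma_1^{-r}$$
from \cite[Section 3]{Pl2}. For even $r$ the closure is a knot with $sl=3-r=s-1$, and $K_4$ represents the mirror of $10_{141}$.

The braid $K_r\sigma_1^r$ is conjugate to $\sigma_1^3\sigma_2^3$, whose closure is the sum of two right-handed trefoils. The $4$-fold cover of this sum is $\Sigma(2,3,4)\#\Sigma(2,3,4)$. It is an $L$-space, since each summand has finite fundamental group. Theorem \ref{zero}, with $k=r$ and $n=4$, gives $c_4(K_r)=0$ for all $r\ge4$.

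Hence no knot $K_r$ with $r\geq4$ even is squeezed. In particular, $10_{141}$ is not squeezed.
\end{example}

\begin{example}\label{e130}
Start with the braids
$$\beta_r=\sigma_2\sigma_1^3\sigma_2\sigma_1^{-r}.$$
The closure of $\beta_3$ has $sl=-1$. It is the Montesinos knot with tangles $-\frac13,\frac12,\frac13$, where the first tangle is $\sigma_1^3$ (see \cite[Section 3]{Pl2}). The closure of $\beta_0$ is the transverse connected sum of the trefoil $T=T_{2,3}$ with a positive Hopf link.

Let $S$ be the Seifert surface of $T$ made of two disks and the three bands of $\sigma_1^3$. Its characteristic foliation has only positive singularities, and it is the ribbon of a Legendrian graph (compare \cite{BI}). It is a page of the open book for the standard $S^3$ whose monodromy is the product of the positive Dehn twists along two curves $a$ and $b$. Each of these curves runs over two adjacent bands.

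Let $\eta$ be a small Legendrian push-off of $b$ from $S$. It is an unknot with $tb=-1$, and smoothly it is a meridian of one of the three bands. The Legendrian graph lies in the angular sector of the closed braid that contains $\sigma_1^3$, and it meets the axis only at the centers of the two disks. So $\eta$ lies in the complement of every $\beta_r$, and it has linking number zero with each component.

Do contact $(+1)$-surgery on $\eta$, followed by Legendrian surgery on a push-off of $\eta$ stabilized once with sign $\pm$. For either sign, this is a contact surgery with smooth coefficient $+1$ on $\eta$ \cite{DGS}. Let $L_r^\pm$ be the image of the closure of $\beta_r$. The two signs give two contact structures on the same smooth pair.

The triple $(S^3,\xi_{std},T)$ is obtained from $(N,B)$ by Legendrian surgery on $a_1$ and $b_1$, and $\eta$ is a push-off of $b_1$. The $(+1)$-surgery cancels the surgery on $b_1$. So the new ambient manifold is $(Y_1,\xi_\pm)$, and $T$ becomes $B$. This manifold is a Stein fillable $3$-sphere, hence the standard one. Taking the $n$-fold cover branched along $B$ repeats the surgery link $n$ times. Therefore
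$$\big(\Sigma_n(L_0^\pm),\,\xi_n(L_0^\pm)\big)=(Y_n,\xi_\pm)\ \#\ \big(\Sigma_n(T_{2,2}),\,\xi_n(T_{2,2})\big).$$
The last summand is a Stein fillable lens space with $c_1=0$, so its contact invariant equals that of its conjugate. Proposition \ref{flip} now gives
\begin{equation}\label{top}
c_n(L_0^+)=\bar c_n(L_0^-).
\end{equation}

Next we identify $L_3^\pm$. The surgery adds a full twist to one band of $S$, so that this band has three half-twists, and $T$ becomes the knot $5_2$. The rational tangle $-1/(1+1+1)$ is replaced by $-1/(1+1+\frac13)=-\frac37$. Thus $L_3^\pm$ is the Montesinos knot with tangles
$$\tfrac47,\quad\tfrac13,\quad\tfrac12-1 .$$
Its Conway symbol is $311,3,2-$, so up to mirroring it is $10_{130}$ \cite{Rol}. The closure of $\beta_3$ has a Seifert surface disjoint from $\eta$, so the surgery does not change $sl$, and $sl(L_3^\pm)=-1$.

Finally, apply the construction \eqref{band} to $\beta=\beta_3$ with $k=3$. The connected sum, the new band and the destabilization involve only the new strand, the disk it bounds, and the sector containing $\sigma_1^{-3}$. They all take place away from $\eta$, so they commute with both contact surgeries. We obtain one smooth cobordism $W$ which, for each sign, is a Legendrian surgery cobordism from $\Sigma_n(L_3^\pm)\#\Sigma_n(T_{2,3})$ to $\Sigma_n(L_0^\pm)$. Applying $F_W$ to \eqref{top}, as in \eqref{tensor}, gives
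$$c_n(L_3^+)\otimes c_n(T_{2,3})=\bar c_n(L_3^-)\otimes\bar c_n(T_{2,3}).$$
By Lemma \ref{sing}, $c_n(L_3^+)=0$ for every $n\ge6$. Taking $n=8$, we conclude that $10_{130}$ is not squeezed. This completes the proof of Theorem \ref{main}.
\end{example}

\begin{remark}
Let $K$ be either of the transverse knots $K_4$ and $L_3^+$. Vanishing of $c_n$ passes to connected sums, so $K\#K'$ is not squeezed for any transverse knot $K'$ with $sl(K')=s(K')-1$. In particular, $10_{130}$ and $10_{141}$ have infinite order in the concordance group modulo squeezed knots. Theorem \ref{nonzero} also shows that $g_4(K\#J)>g_4(J)$ for every quasipositive knot $J$, although $s(K)=0$.
\end{remark}

\begin{remark}
By \cite{Pl2}, both of these transverse knots have $c_2\neq0$, so the obstruction appears only in covers of higher degree. We have not determined whether the covers with vanishing invariant are overtwisted. Our argument also does not exhibit a slice-torus invariant that is non-zero on either knot.
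\end{remark}

\begin{thebibliography}{CGH}

\bibitem[Baa]{Baa} S.~Baader, {\em Slice and Gordian numbers of track knots}, Osaka J. Math. {\bf 42} (2005), 257--271.

\bibitem[BI]{BI} S.~Baader, M.~Ishikawa, {\em Legendrian graphs and quasipositive diagrams}, Ann. Fac. Sci. Toulouse Math. {\bf 18} (2009).

\bibitem[Bar]{Bar} D.~Baraglia, {\em Equivariant Seiberg--Witten theory}, arXiv:2406.00642.

\bibitem[BdO]{BdO} F.~Bogomolov, B.~de Oliveira, {\em Stein small deformations of strictly pseudoconvex surfaces}, Contemp. Math. {\bf 207} (1997).

\bibitem[Bo]{Bo} C.~Bohr, {\em Embedded surfaces and almost complex structures}, Proc. Amer. Math. Soc. {\bf 128} (2000).

\bibitem[BZ]{BZ} J.~Breen, A.~Zupan, {\em Convex ribbon disks, quasipositivity, and Lagrangian sliceness}, arXiv:2611.05331.

\bibitem[CNP]{CNP} C.~Caubel, A.~N\'emethi, P.~Popescu-Pampu, {\em Milnor open books and Milnor fillable contact 3-manifolds}, Topology {\bf 45} (2006).

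\bibitem[CGH]{CGH} V.~Colin, P.~Ghiggini, K.~Honda, {\em The equivalence of Heegaard Floer homology and embedded contact homology I, II, III}, Publ. Math. IH\'ES {\bf 139} (2024).

\bibitem[DGS]{DGS} F.~Ding, H.~Geiges, A.~Stipsicz, {\em Surgery diagrams for contact 3-manifolds}, Turkish J. Math. {\bf 28} (2004), 41--74.

\bibitem[Ec]{Ec} M.~Echeverria, {\em Naturality of the contact invariant in monopole Floer homology under strong symplectic cobordisms}, Algebr. Geom. Topol. {\bf 20} (2020).

\bibitem[FLL]{FLL} P.~Feller, L.~Lewark, A.~Lobb, {\em Squeezed knots}, Quantum Topol. (2024), arXiv:2202.12289.

\bibitem[Go]{Go} R.~Gompf, {\em Handlebody construction of Stein surfaces}, Ann. of Math. {\bf 148} (1998).

\bibitem[HKP]{HKP} S.~Harvey, K.~Kawamuro, O.~Plamenevskaya, {\em On transverse knots and branched covers}, Int. Math. Res. Not. (2009), arXiv:0712.1557.

\bibitem[He]{He} M.~Hedden, {\em An Ozsv\'ath--Szab\'o Floer homology invariant of knots in a contact manifold}, Adv. Math. {\bf 219} (2008).

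\bibitem[IS]{IS} N.~Iida, T.~Suzuki, {\em The pretzel knot $P(4,-3,5)$ is not squeezed}, arXiv:2511.03224.

\bibitem[IT]{IT} N.~Iida, M.~Taniguchi, {\em Monopoles and transverse knots}, arXiv:2403.15763.

\bibitem[KM1]{KM1} P.~Kronheimer, T.~Mrowka, {\em The genus of embedded surfaces in the projective plane}, Math. Res. Lett. {\bf 1} (1994).

\bibitem[KM2]{KM2} P.~Kronheimer, T.~Mrowka, {\em Monopoles and three-manifolds}, Cambridge University Press, 2007.

\bibitem[KM3]{KM3} P.~Kronheimer, T.~Mrowka, {\em Knots, sutures, and excision}, J. Differential Geom. {\bf 84} (2010).

\bibitem[LW]{LW} Y.~Li, Z.~Wu, {\em A bound for rational Thurston--Bennequin invariants}, Geom. Dedicata {\bf 200} (2019).

\bibitem[LM]{LM} P.~Lisca, G.~Mati\'c, {\em Tight contact structures and Seiberg--Witten invariants}, Invent. Math. {\bf 129} (1997), 509--525.

\bibitem[MST]{MST} J.~Morgan, Z.~Szab\'o, C.~Taubes, {\em A product formula for the Seiberg--Witten invariants and the generalized Thom conjecture}, J. Differential Geom. {\bf 44} (1996).

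\bibitem[Or]{Or} S.~Orevkov, {\em Quasipositive links and connected sums}, arXiv:1906.03454.

\bibitem[OS1]{OS1} P.~Ozsv\'ath, Z.~Szab\'o, {\em Holomorphic disks and knot invariants}, Adv. Math. {\bf 186} (2004).

\bibitem[OS2]{OS2} P.~Ozsv\'ath, Z.~Szab\'o, {\em Heegaard Floer homology and contact structures}, Duke Math. J. {\bf 129} (2005), 39--61.

\bibitem[Pl1]{Pl1} O.~Plamenevskaya, {\em Contact structures with distinct Heegaard Floer invariants}, Math. Res. Lett. {\bf 11} (2004).

\bibitem[Pl2]{Pl2} O.~Plamenevskaya, {\em Khovanov homology and tight contact structures}, arXiv:0802.3835.

\bibitem[Ra]{Ra} J.~Rasmussen, {\em Khovanov homology and the slice genus}, Invent. Math. {\bf 182} (2010).

\bibitem[Rol]{Rol} D.~Rolfsen, {\em Knots and links}, Publish or Perish, 1976.

\bibitem[RW]{RW} Y.~Ruan, S.~Wang, {\em Seiberg--Witten invariants and double covers of 4-manifolds}, Comm. Anal. Geom. {\bf 8} (2000).

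\bibitem[Ta]{Ta} C.~Taubes, {\em Embedded contact homology and Seiberg--Witten Floer cohomology V}, Geom. Topol. {\bf 14} (2010).

\end{thebibliography}
\end{document}
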